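# The weighted Mabuchi energy is comparable to the entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apostolov, Jubert and Lahdili proved that the weighted Mabuchi energy of a weighted extremal Kähler manifold satisfies $M\ge\lambda\inf_\sigma J(\sigma^*\cdot)-\delta$. We prove that one can take $\delta=0$. More strongly, $M$ is bounded above and below by constant multiples of the relative entropy of the volume form, modulo automorphisms. We also find the optimal coercivity constant near the minimum. As applications, we prove a stability estimate for the weighted cscK equation, with optimal Lebesgue exponent in dimension at least two, and exponential convergence of the weak Calabi flow on cscK surfaces.

## 1. Introduction

Let $X$ be a compact connected Kähler manifold of complex dimension $n$. Let $T$ be any compact torus, possibly trivial, in the reduced automorphism group $\mathrm{Aut}_r(X)$. Let $G$ be the identity component of its centralizer in $\mathrm{Aut}_r(X)$.

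Fix a $T$-invariant Kähler form $\omega$ with moment map $m_0$, so that $\iota_\xi\omega=-dm_0^\xi$, and put $P=m_0(X)$. We write $d^c=i(\bar\partial-\partial)$ and $\Omega^{[k]}=\Omega^k/k!$. Let $C^\infty_T$ be the space of smooth real $T$-invariant functions, and
$$\mathcal K=\{\varphi\in C_T^\infty:\ \omega_\varphi=\omega+dd^c\varphi>0\}.$$
The moment map of $\omega_\varphi$ with image $P$ is $m_\varphi^\xi=m_0^\xi+d^c\varphi(\xi)$.

Let $v>0$ and $w$ be smooth functions on $P$. Lahdili [La1] defined the weighted scalar curvature and the weighted Mabuchi energy $M=M_{v,w}$ by
$$\mathrm{Scal}_v(\omega_\varphi)=v(m_\varphi)\mathrm{Scal}(\omega_\varphi)+2\Delta_{\omega_\varphi}v(m_\varphi)+\langle g_\varphi,m_\varphi^*\mathrm{Hess}\,v\rangle,$$
$$M'_\varphi(a)=-\int_X a\,\big(\mathrm{Scal}_v(\omega_\varphi)-w(m_\varphi)\big)\,\omega_\varphi^{[n]},\qquad M(0)=0 .$$

**Standing assumption.** The metric $\omega$ is $(v,w)$-cscK, that is, $\mathrm{Scal}_v(\omega)=w(m_0)$.

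This covers cscK metrics, extremal metrics, Kähler–Ricci solitons and all weighted extremal metrics.

Put $\nu_\varphi=v(m_\varphi)\omega_\varphi^{[n]}$ and $\nu=\nu_0$. Define $E_v$ by $(E_v)'_\varphi(a)=\int a\,\nu_\varphi$ and $E_v(0)=0$. Set
$$J_v(\varphi)=\int\varphi\,\nu-E_v(\varphi),\qquad \mathrm{Ent}(\varphi)=\int\log\frac{\omega_\varphi^n}{\omega^n}\ \omega_\varphi^{[n]} .$$
For $v=1$ we write $E$ and $J$; the latter is Aubin's functional. If a functional $F$ depends only on $\omega_\varphi$, we put
$$F_G(\varphi)=\inf_{g\in G}F(g^*\omega_\varphi).$$

### Previous results

The main theorem of [AJL] states that if $T$ is maximal and $\omega$ is weighted extremal (in which case $G=T^{\mathbb C}$), then
$$M\ge\lambda J_G-\delta\qquad\text{for some }\lambda,\delta>0. \tag{1.1}$$
A remark there covers non-maximal tori. This extends work of Darvas–Rubinstein [DR] and Berman–Darvas–Lu [BDL2].

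Later work has mainly concerned the converse. That coercivity implies existence is due to Chen–Cheng [CC] for cscK metrics, and to Di Nezza–Jubert–Lahdili [DJL] and Han–Liu [HL] for log-concave $v$. Jubert–Pan [JP] removed log-concavity. Boucksom–Jonsson [BJ] and Trusiani [Tr] obtained algebraic characterizations. Coercivity in these works has the form (1.1), which gives no information where $J_G\le\delta/\lambda$.

An inequality with $\delta=0$ is a quantitative uniqueness theorem. It is immediate for Kähler–Einstein metrics with $c_1\le0$. On $\mathbb P^1$ it is the stability problem for the Onofri and logarithmic Hardy–Littlewood–Sobolev inequalities, studied by Chen–Lu–Tang [CLT] and Carlen [Ca]. Andreasson–Berman–Svensson obtain $\delta=0$ on $\mathbb P^1$ with the optimal $\lambda$; see the introduction of [ABS]. I know of no general result of this kind for $n\ge2$, even for Fano Kähler–Einstein manifolds.

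### New results

**Theorem A.** *There is $C>0$ such that on $\mathcal K$*
$$C^{-1}\,\mathrm{Ent}_G\ \le\ M\ \le\ C\,\mathrm{Ent}_G .$$
*Moreover, for some $\lambda>0$ and all $\varphi\in\mathcal K$,*
$$M(\varphi)\ge\lambda J_G(\varphi)\qquad\text{and}\qquad M(\varphi)\ge\lambda\inf_{g\in G}\Big(\int_X|g^*\omega_\varphi^n-\omega^n|\Big)^2 .$$

Thus (1.1) holds with $\delta=0$, for every torus and all weights $v>0$, $w$. Since the first estimate is two-sided, it can be improved only in its constants.

Near the minimum we can identify the best constant. Let
$$D(a,b)=\int\langle da,db\rangle_\omega\,\nu,\qquad Q(a)=2\int|(\nabla da)^-|^2\,\nu,$$
where $(\nabla da)^-$ is the $(2,0)+(0,2)$ part of the Hessian. Let $\mathcal P=\{a\in C_T^\infty:Q(a)=0\}$ be the finite-dimensional space of invariant Killing potentials. Put
$$\Lambda=\inf\{Q(a)/D(a,a):\ a\in C^\infty_T\text{ nonconstant},\ D(a,\mathcal P)=0\}.$$

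**Theorem B.** *We have $\Lambda>0$ and*
$$\lim_{\varepsilon\to0}\ \inf\Big\{\frac{M(\varphi)}{J_{v,G}(\varphi)}:\ \varphi\in\mathcal K,\ 0<J_{v,G}(\varphi)\le\varepsilon\Big\}=\Lambda .$$

Call $\varphi$ *normalized* if $E(\varphi)=0$, and let $g\cdot\varphi$ be the normalized potential of $g^*\omega_\varphi$. Let $d_p$ be Darvas's $L^p$ distance, and put $d_{p,G}(\varphi)=\inf_g d_p(\varphi,g\cdot0)$.

**Theorem C.** *Let $q=\max\{2,n\}$ and $p=q/(q-1)$. There is $C>0$ such that for all normalized $\varphi\in\mathcal K$:*

1. $d_{p,G}(\varphi)\le C\big(M(\varphi)^{1/2}+M(\varphi)\big)$;
2. $\min\{1,M(\varphi)\}\le C\,\|\mathrm{Scal}_v(\omega_\varphi)-w(m_\varphi)\|^2_{L^q(\omega_\varphi^{[n]})}$.

*On $\mathbb P^n$, $n\ge2$, estimate (1) fails for every larger $p$. Estimate (2) fails for every smaller $q$, and also if $\min\{1,M\}$ is replaced by $M$.*

So an invariant metric that solves the equation up to a small error $\varepsilon$ in $L^q$ lies within $d_p$-distance $C\varepsilon$ of an exact solution. No a priori bound on the metric is assumed.

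**Theorem D.** *Let $n\le2$ and let $\omega$ be cscK (with $T$ trivial and $v=1$). There is $\gamma=\gamma(X,\omega)>0$ with the following property. For every weak Calabi flow $(c_t)$ in $\mathcal E^2(X,\omega)$ there are a smooth cscK potential $c_\infty$ and a constant $A$ such that*
$$M(c_t)\le Ae^{-2\gamma t},\qquad d_2(c_t,c_\infty)\le Ae^{-\gamma t}\qquad(t\ge1).$$

For arbitrary initial data, Berman–Darvas–Lu [BDL1] proved convergence in the weaker distance $d_1$, without a rate. For the smooth flow on surfaces with small initial Calabi energy, see Li–Wang [LW].

### Method

The outline, a spectral gap combined with compactness, is that of Bianchi–Egnell [BE]. The difficulty is that metrics with small $J$, or small entropy, can be arbitrarily degenerate. Hence $M$ is not uniformly approximated by its Hessian on such sets.

The main new step is Proposition 5.1. If the entropy of $\varphi_j$ is $O(\varepsilon_j^2)$, then $\varphi_j/\varepsilon_j$ subconverges with no loss in any of the mixed Monge–Ampère Dirichlet energies. We then pass from the local to the global estimate by convexity, as in [DR]. The proofs of Theorems A–C do not use (1.1), the uniqueness theorem, or the regularity of weak minimizers.

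## 2. Quoted results

Constants $C,c>0$ depend only on the fixed data. We write $A\asymp B$ if $cB\le A\le CB$.

**(F1) Formulas for $M$** ([La1, Theorem 5 and Lemma B.1]; see also [AJL, §§6–7]). Let $f\in C^\infty(P)$. Let $\theta$ be a closed invariant real $(1,1)$-form with moment map $m_\theta$. There are functionals $E_f$ and $E_f^\theta$ on $\mathcal K$, vanishing at $0$, with
$$(E_f)'_\varphi(a)=\int a\,f(m_\varphi)\omega_\varphi^{[n]},$$
$$(E^\theta_f)'_\varphi(a)=\int a\big(f(m_\varphi)\,\theta\wedge\omega_\varphi^{[n-1]}+\langle df(m_\varphi),m_\theta\rangle\,\omega_\varphi^{[n]}\big).$$
Let $\rho$ be the Ricci form of $\omega$, with moment map $\frac12\Delta_\omega m_0$. The Chen–Tian formula reads $M=H+R$, where
$$H(\varphi)=\int\log\frac{\nu_\varphi}{\nu}\,\nu_\varphi,\qquad R(\varphi)=\int\log v(m_0)\,(\nu_\varphi-\nu)-2E_v^\rho(\varphi)+E_w(\varphi).$$
At the $(v,w)$-cscK metric $\omega$ we have $M''_0(a,a)=Q(a)$.

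**(F2) Uniform integrability** (Skoda, Tian, Zeriahi; see [Ze], [GZ]). The functions $\varphi\in\mathcal K$ with $\int\varphi\,\nu=0$ satisfy $0\le\sup\varphi\le C$, and $\int e^{\alpha|\varphi|}\nu\le C$ for some $\alpha>0$. If a sequence of them tends to $0$ in $L^1$, then $\sup_j\int e^{s|\varphi_j|}\nu<\infty$ for *every* $s>0$. This last statement is the uniform Skoda theorem for the compact family $\{\varphi_j\}\cup\{0\}$, whose Lelong numbers all vanish.

**(F3) Finsler geometry** ([Da], [DR]). For $p\ge1$, the distance $d_p$ is the length distance of the norms $\|a\|_{L^p(\omega_\varphi^{[n]})}$. It satisfies
$$d_p(\varphi,\psi)^p\asymp\int|\varphi-\psi|^p(\omega_\varphi^n+\omega_\psi^n).$$
The $d_1$-completion of $\mathcal K$ is the space $\mathcal E^1_T$ of invariant finite energy potentials. Any $\varphi_0,\varphi_1\in\mathcal K$ are joined in $\mathcal E_T^1$ by a constant speed weak geodesic $(\varphi_t)_{t\in[0,1]}$, and
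$$d_p(\varphi_0,\varphi_1)=\|\dot\varphi_0\|_{L^p(\omega_{\varphi_0}^{[n]})}.$$
The functional $E$ is $d_1$-continuous and affine along weak geodesics. The group $G$ acts isometrically on normalized potentials.

**(F4) Convexity** ([La2] and [AJL, Theorem 6.1 and Lemma 7.4], extending [BB], [BDL1]). The functional $M$ extends to a lower semicontinuous functional on $\mathcal E^1_T$ that is convex along weak geodesics. Every $\psi\in\mathcal E_T^1$ is a $d_1$-limit of potentials $\psi_k\in\mathcal K$ with $M(\psi_k)\to M(\psi)$. For a weak geodesic with endpoints in $\mathcal K$,
$$M(\varphi_1)-M(\varphi_0)\ge-\int\dot\varphi_0\,\big(\mathrm{Scal}_v(\omega_{\varphi_0})-w(m_{\varphi_0})\big)\,\omega_{\varphi_0}^{[n]} .$$

**(F5) Moser–Trudinger inequality** (Di Nezza–Guedj–Lu [DGL, Theorem B]). Fix $p>0$. If $\chi\in\mathcal K$ has $\sup\chi=-1$ and $Y=(\int|\chi|^p\omega_\chi^{[n]})^{1/p}$, then
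$$\int\exp\big(cY^{-p/n}|\chi|^{1+p/n}\big)\,\omega^n\le C .$$

## 3. Energy functionals

For a real $(n-1,n-1)$-form $A$, consider the symmetric bilinear form
$$B_A(a,b)=\int da\wedge d^cb\wedge A .$$
For $\varphi\in\mathcal K$ put
$$S_\varphi=\sum_{k=0}^{n-1}\omega_\varphi^k\wedge\omega^{n-1-k},\qquad [a]_\varphi=B_{S_\varphi}(a,a)^{1/2},\qquad I(\varphi)=[\varphi]_\varphi^2 .$$
Since $S_\varphi\ge\omega^{n-1}$ and $\int\omega\wedge S_\varphi$ is independent of $\varphi$,
$$cD(a,a)\le[a]_\varphi^2\le C\sup|da|_\omega^2 . \tag{3.1}$$
For $t\in[0,1]$ we have $\omega_{t\varphi}=(1-t)\omega+t\omega_\varphi$. Hence $S_{t\varphi}\le CS_\varphi$ and $I(t\varphi)\le CI(\varphi)$.

An *energy* is a finite linear combination of functionals $E_f$ and $E_f^\theta$. Derivatives are taken in the affine structure of $\mathcal K$.

**Lemma 3.1.** *Let $F$ be an energy.*

*(a) We have $F''_\psi=-B_{A_\psi}$, where for $E_f$ and $E^\theta_f$ respectively*
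$$A_\psi=f(m_\psi)\omega_\psi^{[n-1]},\qquad A_\psi=f(m_\psi)\,\theta\wedge\omega_\psi^{[n-2]}+\langle df(m_\psi),m_\theta\rangle\,\omega_\psi^{[n-1]} .$$
*(Negative exterior powers are zero.)*

*(b) For $t\in[0,1]$ we have $|F''_{t\varphi}(a,b)|\le C_F[a]_\varphi[b]_\varphi$. Hence $|F(\varphi)-F_0'(\varphi)|\le C_FI(\varphi)$.*

*(c) For fixed $a\in C_T^\infty$ and $f\in C^\infty(P)$, the functional*
$$\varphi\mapsto\int a\,\big(f(m_\varphi)\omega_\varphi^{[n]}-f(m_0)\omega^{[n]}\big)$$
*is an energy.*

*Proof.* Extend $f$ smoothly beyond $P$. Let $\Omega$ be any closed invariant $(1,1)$-form with moment map $m$, and let $b\in C_T^\infty$. Contracting the zero form $d^cb\wedge\Omega^{[n]}$ with $\xi$ gives
$$d^cb(\xi)\,\Omega^{[n]}=dm^\xi\wedge d^cb\wedge\Omega^{[n-1]}.$$
Therefore
$$\frac d{dt}\Big|_{0}f(m+t\,d^cb)\,(\Omega+t\,dd^cb)^{[n]}=d\big(f(m)\,d^cb\wedge\Omega^{[n-1]}\big). \tag{3.2}$$

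Multiply by $a$ and integrate by parts. Taking $(\Omega,m)=(\omega_\psi,m_\psi)$ gives (a) for $E_f$. Taking $(\Omega,m)=(\omega_\psi+s\theta,\,m_\psi+sm_\theta)$ and differentiating at $s=0$ gives (a) for $E_f^\theta$.

The coefficients in (a) are bounded, because $m_\psi$ takes values in $P$. Also $-C\omega\le\theta\le C\omega$. So $-CS_\varphi\le A_{t\varphi}\le CS_\varphi$, which gives the first bound in (b). The second follows from Taylor's formula
$$F(\varphi)=F_0'(\varphi)+\int_0^1(1-t)\,F''_{t\varphi}(\varphi,\varphi)\,dt. \tag{3.3}$$

For (c), take $\theta=dd^ca$ and $m_\theta=d^ca$. By (3.2) and the symmetry of $B_A$, the functional in (c) has the same differential as $E_f^\theta$. Both vanish at $0$. ∎

Put
$$N_\varphi=\int_0^1v(m_{t\varphi})\,\omega_{t\varphi}^{[n-1]}\,dt,\qquad J_v^*(\varphi)=E_v(\varphi)-\int\varphi\,\nu_\varphi .$$
Lemma 3.1(a) and the binomial expansion of $\omega_{t\varphi}^{n-1}$ give
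$$\int a\,(\nu-\nu_\varphi)=B_{N_\varphi}(a,\varphi),\qquad cS_\varphi\le N_\varphi\le CS_\varphi . \tag{3.4}$$
In particular $\nu_\varphi$ and $\nu$ have the same mass.

Likewise, $J_v(\varphi)$ and $J_v^*(\varphi)$ are the integrals of $-(E_v)''_{t\varphi}(\varphi,\varphi)$ against $(1-t)\,dt$ and $t\,dt$ respectively. So
$$J_v\asymp J_v^*\asymp I\asymp J. \tag{3.5}$$

**Lemma 3.2.** *Let $F$ be an energy and $a\in C_T^\infty$. If $I(\psi_j)\to0$, then $F''_{\psi_j}(a,a)\to F''_0(a,a)$.*

*Proof.* We may assume $\int\psi_j\,\nu=0$. Then $\psi_j\to0$ in $L^2$, by (3.1) and the Poincaré inequality.

*The forms converge weakly.* Fix a smooth real $(n-k,n-k)$-form $\beta$, and let $y(t)=\int\beta\wedge\omega_{t\psi}^k$. Since $(dd^c\psi)^2=-dd^c(d\psi\wedge d^c\psi)$,
$$y'(0)=k\int\psi\,dd^c\beta\wedge\omega^{k-1},\qquad y''(t)=-k(k-1)\int dd^c\beta\wedge d\psi\wedge d^c\psi\wedge\omega_{t\psi}^{k-2}.$$
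The form $d\psi\wedge d^c\psi\wedge\omega_{t\psi}^{k-2}$ is strongly positive, so $|y''(t)|\le C_\beta I(\psi)$. Hence
$$\int\beta\wedge\omega_{\psi_j}^k\to\int\beta\wedge\omega^k. \tag{3.6}$$

*The moment maps converge.* Expanding the square and using Lemma 3.1(c), we see that $\chi\mapsto\int|m_\chi-m_0|^2\omega_\chi^{[n]}$ is an energy. By Lemma 3.1(b) it tends to $0$ along $\chi=\psi_j/2$. That is,
$$\int|m_{\psi_j}-m_0|^2\,(\omega+\omega_{\psi_j})^n\to0. \tag{3.7}$$

Now $F_\psi''(a,a)$ is a finite sum of terms $\int f(m_\psi)\,\beta\wedge\omega_\psi^k$ with $f$ and $\beta$ fixed. Replacing $f(m_{\psi_j})$ by $f(m_0)$ costs at most $C\int|m_{\psi_j}-m_0|(\omega+\omega_{\psi_j})^n$, which tends to $0$ by (3.7). Then apply (3.6) to $f(m_0)\beta$. ∎

## 4. Entropy

Let $h(x)=x\log x-x+1$, so that $H(\varphi)=\int h(\nu_\varphi/\nu)\,\nu$. For $x>0$ and $b\in\mathbb R$, Young's inequality gives
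$$b(x-1)\le h(x)+e^b-1-b\le h(x)+\tfrac12b^2e^{|b|}. \tag{4.1}$$
So for every continuous function $b$,
$$\int b\,(\nu_\varphi-\nu)\le H(\varphi)+\frac12\int b^2e^{|b|}\,\nu. \tag{4.2}$$

Fix $r>2$ such that the embedding $W^{1,2}\subset L^r$ is compact, and put $\kappa=r/(r-2)$. Hölder's inequality gives
$$\int a^2|b|\,\nu\le\|a\|_{L^r}^2\|b\|_{L^\kappa}.$$

The first part of the next lemma is Tian's $\alpha$-invariant argument, arranged so that no additive constant appears.

**Lemma 4.1.** *On $\mathcal K$ we have $I\le CH$ and $H\asymp\mathrm{Ent}$.*

*Proof.* Assume $\int\varphi\,\nu=0$, so that $\|\varphi\|^2_{L^r}\le CI(\varphi)$. Take $b=-s\varphi$ in (4.2), with $0<s\le\alpha/\kappa$. By (3.4) and (F2),
$$cs\,I(\varphi)\le H(\varphi)+\tfrac12s^2\|\varphi\|_{L^r}^2\|e^{s|\varphi|}\|_{L^\kappa}\le H(\varphi)+Cs^2I(\varphi).$$
A small fixed $s$ gives $I\le CH$. This argument does not use the equation for $\omega$. So it applies with $v=1$ and gives $I\le C\,\mathrm{Ent}$.

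For $y$ in a compact subset of $(0,\infty)$, apply (4.1) with $b=y\log y$. This yields
$$h(xy)=y\,h(x)+h(y)+(x-1)\,y\log y\le C\big(h(x)+(y-1)^2\big).$$
Take $x=\omega_\varphi^n/\omega^n$ and $y=v(m_\varphi)/v(m_0)$. Then $|y-1|\le C|d\varphi|_\omega$, so $H\le C(\mathrm{Ent}+I)\le C\,\mathrm{Ent}$. Using $(xy,1/y)$ in place of $(x,y)$ gives $\mathrm{Ent}\le C(H+I)\le CH$. ∎

By Lemma 3.1(c), $R=M-H$ is an energy. Since $M_0'=0$ and $H_0'=0$, we have $R_0'=0$. Lemma 3.1(b) and (3.5) then give
$$|M-H|\le C_1J_v. \tag{4.3}$$

We also have $R''_\psi(1,\cdot)=0$ and $R_0'(1)=0$. So $M$ depends only on $\omega_\varphi$.

Finally, $M$ is $G$-invariant. Indeed, $g^*\omega_\varphi$ has moment map $m_\varphi\circ g$, so the differential of $M$ is $G$-invariant. Hence $M(g\cdot\varphi)-M(\varphi)=M(g\cdot0)$. This vanishes, because $G$ is connected and each $g\cdot0$ is a critical point.

Let $\Delta_v$ be the elliptic operator defined by $D(a,b)=\int a\,\Delta_vb\,\nu$. Write $\|\cdot\|$ for the $L^2(\nu)$ norm. By (3.2), $\nu_{ta}/\nu=1-t\Delta_va+O(t^2)$, so $H''_0(a,a)=\|\Delta_va\|^2$. Thus (F1) gives
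$$Q(a)=\|\Delta_va\|^2+R_0''(a,a). \tag{4.4}$$
The form $F_0''$ is continuous on $W^{1,2}$ for every energy $F$. So (4.4) extends to invariant $a\in W^{2,2}$.

## 5. Compactness at second order

**Proposition 5.1.** *Let $\varphi_j\in\mathcal K$ satisfy $\int\varphi_j\,\nu=0$ and $H(\varphi_j)\le K\varepsilon_j^2$, where $0<\varepsilon_j\to0$. Along a subsequence, $u_j=\varphi_j/\varepsilon_j$ converges weakly in $W^{1,2}$ to an invariant function $u\in W^{2,2}$, and:*

*(a) $\varepsilon_j^{-1}\int a\,(\nu-\nu_{\varphi_j})\to D(a,u)$ for every $a\in C_T^\infty$;*

*(b) $\varepsilon_j^{-2}J_v(\varphi_j)\to\frac12D(u,u)$;*

*(c) $\liminf\varepsilon_j^{-2}M(\varphi_j)\ge\frac12Q(u)$.*

*Proof.* By Lemma 4.1, $I(\varphi_j)\le C\varepsilon_j^2$. Equivalently, $[u_j]_{\varphi_j}\le C$. By (3.1) we may assume that $u_j\to u$ weakly in $W^{1,2}$ and strongly in $L^r$.

In particular $\varphi_j\to0$ in $L^1$. By (F2), $e^{s|\varphi_j|}$ is bounded in $L^{2\kappa}$ for each $s$. It also tends to $1$ in measure. Hence
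$$e^{s|\varphi_j|}\to1\ \text{ in }L^\kappa\quad\text{for every }s>0. \tag{5.1}$$

Write $B_j=B_{N_{\varphi_j}}$. By (3.4),
$$\ell_j(b):=\varepsilon_j^{-1}\int b\,(\nu-\nu_{\varphi_j})=B_j(b,u_j).$$
Below, $a\in C^\infty_T$ is fixed while $j\to\infty$.

*Step 1: linearization.* Apply Lemma 3.1(b) to the energy $\varphi\mapsto\int a\,(\nu-\nu_\varphi)$. This gives $\ell_j(a)=D(a,u_j)+O(\varepsilon_j)$, which proves (a).

*Step 2: lower bound for the entropy.* Take $b=-\varepsilon_ja$ in (4.2) and divide by $\varepsilon_j^2$. In the limit,
$$D(a,u)-\tfrac12\|a\|^2\le\liminf\varepsilon_j^{-2}H(\varphi_j).$$
This also holds for non-invariant smooth $a$, since averaging over $T$ preserves $D(a,u)$ and does not increase $\|a\|$. Taking the supremum over $a$ shows that $\Delta_vu\in L^2$ and
$$\tfrac12\|\Delta_vu\|^2\le\liminf\varepsilon_j^{-2}H(\varphi_j). \tag{5.2}$$
By elliptic regularity, $u\in W^{2,2}$.

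*Step 3: no energy is lost.* For $s>0$, take $b=-s\varepsilon_j(u_j-a)$ in (4.2). We obtain
$$\ell_j(u_j-a)\le\frac Ks+\frac s2\int(u_j-a)^2\,e^{s|\varphi_j-\varepsilon_ja|}\,\nu .$$
By (5.1) and the $L^r$ convergence of $u_j$, the integral tends to $\|u-a\|^2$. Since $s$ is arbitrary,
$$\limsup\ell_j(u_j-a)\le\sqrt{2K}\,\|u-a\| .$$

By Lemma 3.2 and dominated convergence,
$$B_j(a,a)=-\int_0^1(E_v)''_{t\varphi_j}(a,a)\,dt\to D(a,a).$$
Moreover
$$B_j(u_j-a,u_j-a)=\ell_j(u_j-a)-\ell_j(a)+B_j(a,a).$$
Using $N_{\varphi_j}\ge cS_{\varphi_j}$, we conclude that
$$\eta(a)^2:=\limsup\,[u_j-a]^2_{\varphi_j}\le C\big(\sqrt{2K}\,\|u-a\|+D(a,a-u)\big).$$
So $\eta(a)\to0$ as $a\to u$ in $W^{1,2}$.

*Step 4: convergence of all energies.* Let $F$ be an energy and $t\in[0,1]$. By Lemma 3.1(b),
$$|F''_{t\varphi_j}(u_j,u_j)-F''_{t\varphi_j}(a,a)|\le C_F\,[u_j-a]_{\varphi_j}\big(2[u_j]_{\varphi_j}+[u_j-a]_{\varphi_j}\big).$$
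By Lemma 3.2 it follows that
$$\limsup|F''_{t\varphi_j}(u_j,u_j)-F_0''(a,a)|\le C\eta(a)(1+\eta(a)).$$
Letting $a\to u$ gives $F''_{t\varphi_j}(u_j,u_j)\to F_0''(u,u)$. These quantities are bounded uniformly in $j$ and $t$, so (3.3) gives
$$\varepsilon_j^{-2}\big(F(\varphi_j)-F_0'(\varphi_j)\big)\to\tfrac12F_0''(u,u).$$
For $F=-E_v$ this is (b). For $F=R$, combined with (5.2) and (4.4), it gives (c). ∎

## 6. Proof of Theorem B

### The spectral gap

Suppose $u\in W^{2,2}$ is invariant and $Q(u)=0$. Then $\nabla^{1,0}u$ is weakly holomorphic, hence smooth, so $u\in\mathcal P$. By density, the infimum defining $\Lambda$ may be taken over invariant functions in $W^{2,2}$.

If $\Lambda=0$, there are functions $a_k$ of mean zero with $D(a_k,a_k)=1$, $D(a_k,\mathcal P)=0$ and $Q(a_k)\to0$. By (4.4) they are bounded in $W^{2,2}$. A subsequence converges weakly in $W^{2,2}$ and strongly in $W^{1,2}$. The limit $u$ satisfies $Q(u)=0$, $D(u,\mathcal P)=0$ and $D(u,u)=1$, which is impossible. So $\Lambda>0$.

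### Fixing the gauge

Let $g\in G$ and write $(g^{-1})^*\omega=\omega_\psi$. Then $g^*\omega_\varphi$ has potential $(\varphi-\psi)\circ g$. Changing variables by $g$ gives
$$J_v(g^*\omega_\varphi)=\int(\varphi-\psi)\,\nu_\psi-E_v(\varphi)+E_v(\psi),$$
that is,
$$J_v(g^*\omega_\varphi)=J_v(\varphi)+J_v^*(\psi)-\int\varphi\,(\nu-\nu_\psi). \tag{6.1}$$

**Lemma 6.1.** *For $\varphi\in\mathcal K$ and $\eta>0$ there is $\tilde\varphi\in G\cdot\varphi$ such that*
$$J_v(\tilde\varphi)\le J_{v,G}(\varphi)+\eta,\qquad |D(\tilde\varphi,a)|\le C\eta\,D(a,a)^{1/2}\quad\text{for all }a\in\mathcal P.$$

*Proof.* Give $G$ a left-invariant Riemannian metric, which is complete. Apply Ekeland's variational principle to the continuous function $\Phi(g)=J_v(g^*\omega_\varphi)\ge0$. We get $g\in G$ with
$$\Phi(g)\le\inf\Phi+\eta,\qquad \Phi(g')\ge\Phi(g)-\eta\,\mathrm{dist}(g,g')\quad\text{for all }g'.$$
Put $\tilde\varphi=g\cdot\varphi$.

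For $a\in\mathcal P$, the vector field $\nabla a$ is real holomorphic, is $T$-invariant and has zeros. So its flow $g_t$ lies in $G$. Since $\mathcal L_{\nabla a}\omega=dd^ca$, the form $(g_t^{-1})^*\omega$ has a potential $-ta+O(t^2)$ in $C^\infty$. By (6.1) and (3.4),
$$\Phi(g\circ g_t)=\Phi(g)+tD(\tilde\varphi,a)+O(t^2).$$
Also $\mathrm{dist}(g,g\circ g_t)\le C|t|\,D(a,a)^{1/2}$, because $\mathcal P$ is finite-dimensional. Letting $t\to0^\pm$ proves the lemma. ∎

### The lower bound

Suppose that $0<\varepsilon_j^2:=J_{v,G}(\varphi_j)\to0$ and $\varepsilon_j^{-2}M(\varphi_j)\le L$ for all $j$. We must show that $L\ge\Lambda$.

Use Lemma 6.1 with $\eta=\varepsilon_j^3$, together with the invariance of $M$. We may then assume
$$\int\varphi_j\,\nu=0,\qquad \varepsilon_j^{-2}J_v(\varphi_j)\to1,\qquad \varepsilon_j^{-1}D(\varphi_j,a)\to0\quad(a\in\mathcal P).$$
By (4.3), $H(\varphi_j)=O(\varepsilon_j^2)$. Proposition 5.1 gives $u\in W^{2,2}$ with $D(u,u)=2$ and $D(u,\mathcal P)=0$. It also gives $L\ge\frac12Q(u)\ge\Lambda$.

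### The upper bound

Let $a\in C_T^\infty$ be nonconstant with $D(a,\mathcal P)=0$. We have
$$M(ta)=\tfrac{t^2}2Q(a)+o(t^2),\qquad J_v(ta)=\tfrac{t^2}2D(a,a)+o(t^2).$$
So it suffices to show that $J_{v,G}(ta)\ge J_v(ta)-o(t^2)$.

Given $t_j\downarrow0$, choose $g_j\in G$ with
$$J_v(g_j^*\omega_{t_ja})\le J_{v,G}(t_ja)+t_j^3\le J_v(t_ja)+t_j^3.$$
Write $(g_j^{-1})^*\omega=\omega_{\psi_j}$ with $\int\psi_j\,\nu=0$. By (3.5), (6.1), (3.4) and (3.1),
$$cI(\psi_j)\le J_v^*(\psi_j)\le t_j^3+t_j\int a\,(\nu-\nu_{\psi_j})\le t_j^3+C_at_jI(\psi_j)^{1/2}.$$
Thus $I(\psi_j)=O(t_j^2)$. Since $M(\psi_j)=0$, (4.3) gives $H(\psi_j)=O(t_j^2)$.

Apply Proposition 5.1 to $\psi_j$. By part (c), a subsequence of $\psi_j/t_j$ has a limit $u$ with $Q(u)=0$, so $u\in\mathcal P$. By part (a),
$$t_j^{-1}\int a\,(\nu-\nu_{\psi_j})\to D(a,u)=0.$$
Since $J_v^*\ge0$, (6.1) gives $J_{v,G}(t_ja)\ge J_v(t_ja)-o(t_j^2)$ along this subsequence. The sequence $t_j$ was arbitrary, so the proof is complete. ∎

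## 7. Proofs of Theorems A and C

Let $p$ be as in Theorem C. Then $1<p\le2$ and $1+p/n\ge p$.

**Lemma 7.1.** *For normalized $\varphi\in\mathcal K$,*
$$d_p(0,\varphi)\le C\big(\mathrm{Ent}(\varphi)^{1/2}+\mathrm{Ent}(\varphi)\big).$$

*Proof.* Write $\mu_\varphi=\omega_\varphi^{[n]}$, $\mu=\mu_0$, $V=\int\mu$ and $\mathsf e=\mathrm{Ent}(\varphi)$. We use (F2) and (4.2) with $v=1$.

Since $E(\varphi)=0$, the function $\phi=\varphi-J(\varphi)/V$ has $\mu$-mean zero. Lemma 4.1 gives $J(\varphi)\le C\mathsf e$ and $\|\phi\|_{L^r(\mu)}\le C\mathsf e^{1/2}$. By (F3), it remains to prove
$$\|\phi\|_{L^p(\mu_\varphi)}\le C(\mathsf e^{1/2}+\mathsf e).$$

Put $\chi=\phi-\sup\phi-1$, so that $|\chi-\phi|\le C$. Let $Y=\|\chi\|_{L^p(\mu_\varphi)}$. Let $b=cY^{-p/n}|\chi|^{1+p/n}$ be the function in (F5). Hölder's inequality and the first inequality in (4.1) give
$$c'Y\le\int b\,\mu_\varphi\le\mathsf e+\int e^b\mu\le\mathsf e+C.$$
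This settles the case $\mathsf e\ge1$.

If $\mathsf e\le1$, then $Y\le C$. Since $|\chi|\ge1$, (F5) gives $\int e^{c''|\phi|^p}\mu\le C$ for some $c''>0$. Take $b=s|\phi|^p$ with $s=c''/(2\kappa)$. Since $p\ge1$, we have $b^2e^b\le C\phi^2e^{2b}$. So (4.2) yields
$$s\int|\phi|^p(\mu_\varphi-\mu)\le\mathsf e+C\|\phi\|_{L^r}^2\|e^{2b}\|_{L^\kappa}\le C\mathsf e .$$
Hence $\int|\phi|^p\mu_\varphi\le C(\mathsf e^{p/2}+\mathsf e)\le C\mathsf e^{p/2}$. ∎

For normalized $\varphi\in\mathcal K$ we have $J(\varphi)=\int\varphi\,\omega^{[n]}\le Cd_1(0,\varphi)$. We take infima over the orbit in this inequality, in Lemma 7.1, and in (4.3) combined with Lemma 4.1. This gives
$$J_{v,G}\le C_2\,d_{1,G}, \tag{7.1}$$
$$c\,d_{1,G}\le d_{p,G}\le C\big(\mathrm{Ent}_G^{1/2}+\mathrm{Ent}_G\big), \tag{7.2}$$
$$\mathrm{Ent}_G\le C\,(M+C_1J_{v,G}). \tag{7.3}$$

### Proof of Theorem A

*Near the orbit.* There is $\varepsilon_0>0$ such that
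$$M\ge\tfrac\Lambda2J_{v,G}\qquad\text{whenever }J_{v,G}\le\varepsilon_0 . \tag{7.4}$$
This follows from Theorem B if $J_{v,G}>0$, and from (7.3) if $J_{v,G}=0$.

*On an annulus.* Put $\tau=\varepsilon_0/(3C_2)$. Let $\psi\in\mathcal K$ be normalized with $\tau<d_{1,G}(\psi)<3\tau$. By (7.1), estimate (7.4) applies to $\psi$. Then (7.3) gives $\mathrm{Ent}_G(\psi)\le CM(\psi)$, and (7.2) gives
$$M(\psi)\ge c_0$$
for a uniform constant $c_0>0$.

The same bound holds for normalized $\psi\in\mathcal E_T^1$ with $\tau<d_{1,G}(\psi)<3\tau$. This follows from the approximation in (F4), since $E$ and $d_{1,G}$ are $d_1$-continuous.

*Far from the orbit.* Let $\varphi\in\mathcal K$ be normalized with $J_{v,G}(\varphi)>\varepsilon_0$. Then $d_{1,G}(\varphi)>3\tau$. Moving $\varphi$ in its orbit, we may assume
$$L:=d_1(0,\varphi)<d_{1,G}(\varphi)+\tau.$$
Let $\psi$ be the point at distance $2\tau$ from $0$ on the weak geodesic from $0$ to $\varphi$. It is normalized, and
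$$2\tau\ge d_{1,G}(\psi)\ge d_{1,G}(\varphi)-(L-2\tau)>\tau .$$
By convexity, $c_0\le M(\psi)\le\frac{2\tau}LM(\varphi)$. Hence
$$M(\varphi)\ge\frac{c_0}{2\tau}L\ge\frac{c_0}{2\tau C_2}J_{v,G}(\varphi).$$

*Conclusion.* Together with (7.4), this proves $M\ge cJ_{v,G}$ on all of $\mathcal K$. By (3.5), $M\ge\lambda J_G$. By (7.3), $\mathrm{Ent}_G\le CM$.

Conversely, (4.3), (3.5) and Lemma 4.1 give $M\le C\,\mathrm{Ent}$. Since $M$ is $G$-invariant, $M\le C\,\mathrm{Ent}_G$. The last assertion follows from Pinsker's inequality
$$\Big(\int|\omega_\varphi^{[n]}-\omega^{[n]}|\Big)^2\le2V\,\mathrm{Ent}(\varphi).\qquad∎$$

### Proof of Theorem C

Part (1) follows from (7.2) and Theorem A.

For (2), let $\Sigma$ be the $L^q$ norm in the statement. Apply (F4) to the weak geodesic from $\varphi$ to $g\cdot0$. Hölder's inequality and (F3) give $M(\varphi)\le\Sigma\,d_p(\varphi,g\cdot0)$. Taking the infimum over $g$ and using (1),
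$$M\le C\,\Sigma\,(M^{1/2}+M). \tag{7.5}$$
If $M\le1$, this gives $M\le4C^2\Sigma^2$. If $M\ge1$, it gives $1\le4C^2\Sigma^2$. This proves (2).

*Sharpness.* Let $X=\mathbb P^n$ with $n\ge2$, $T$ trivial and $v=1$. We use the Calabi ansatz. Consider metrics $dd^cF(s)$ with $s=\log|z|$ on $\mathbb C^n\setminus\{0\}$. Put $x=F'(s)\in(0,1)$ and $\Theta(x)=F''(s)$. The volume form pushes forward to $c_nx^{n-1}dx$, and
$$\mathrm{Scal}=\frac{2n(n-1)}x-x^{1-n}(x^{n-1}\Theta)''.$$
The Fubini–Study metric $\omega$ has $\Theta_0=2x(1-x)$ and scalar curvature $\bar S=2n(n+1)$.

Choose $\beta\in C_c^\infty((1,4))$ with $0\le\beta\le1$ and $\beta=1$ on $[2,3]$. For $0<\delta<1/8$ and $0\le t<1$, set
$$\beta_\delta(x)=\beta(x/\delta),\qquad\Theta_t=(1-t\beta_\delta)\,\Theta_0.$$
This profile is positive on $(0,1)$ and equals $\Theta_0$ near both endpoints. So it defines a smooth Kähler metric $\omega_t\in[\omega]$.

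The function
$$\mathrm{Scal}(\omega_t)-\bar S=t\,x^{1-n}(x^{n-1}\Theta_0\beta_\delta)''$$
is $O(\delta^{-1})$ and is supported on a set of volume $O(\delta^n)$. Hence, uniformly in $t$,
$$\|\mathrm{Scal}(\omega_t)-\bar S\|_{L^{q'}(\omega_t^{[n]})}\le C\delta^{\,n/q'-1}. \tag{7.6}$$

The Legendre transform $U_t$ of $F_t$ satisfies $U_t''=1/\Theta_t$ and $\dot U_t=-\dot F_t$. Integrating by parts twice gives
$$\frac d{dt}M(\omega_t)=c_n\int_0^1\dot U_t''\,(\Theta_0-\Theta_t)\,x^{n-1}dx=c_n\int_0^1\frac{t\beta_\delta^2}{(1-t\beta_\delta)^2}\,x^{n-1}dx\ge\frac{c\,\delta^n\,t}{(1-t)^2}.$$
So for each $\delta$ we have $M(\omega_t)\to\infty$ as $t\to1$.

Letting $\delta\to0$ in (7.6) shows that (2) fails for every $q'<n$. Taking $q'=n$ shows that the truncation $\min\{1,M\}$ is needed. Finally, (1) for an exponent $p'>n/(n-1)$ would imply (2) for the conjugate exponent $q'<n$, by the argument above. ∎

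## 8. Proof of Theorem D

We use the following facts from [BDL1, Theorem 4.7 and §6]. The $d_2$-completion $\mathcal E^2$ of $\mathcal K$ is a complete CAT(0) space. On it, $M$ is the greatest lower semicontinuous extension of $M|_{\mathcal K}$, and it is geodesically convex. The weak Calabi flow, introduced by Streets [St], is the gradient flow of this functional.

Let $|\partial M|$ denote the descending metric slope. By convexity, whenever $M(\psi)<\infty$,
$$M(\psi)-M(\psi')\le|\partial M|(\psi)\,d_2(\psi,\psi').$$
By the theory of gradient flows [AGS, Theorems 2.4.15 and 4.0.4], $c_t$ and $M(c_t)$ are locally Lipschitz on $(0,\infty)$, and
$$-\frac d{dt}M(c_t)=|\dot c_t|^2=|\partial M|^2(c_t)\quad\text{for a.e. }t. \tag{8.1}$$

Let $Z=\{g\cdot0+c:\ g\in G,\ c\in\mathbb R\}$, on which $M=0$. Since $n\le2$, Theorem C(1) holds with $p=2$. So
$$M\ge0,\qquad d_2(\cdot,Z)\le C(M^{1/2}+M)$$
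on $\mathcal K$, and by approximation on $\mathcal E^2$. Hence (7.5) holds on $\{M<\infty\}$ with $|\partial M|$ in place of $\Sigma$. Therefore
$$|\partial M|^2\ge2\gamma\min\{1,M\}$$
for some $\gamma=\gamma(X,\omega)>0$.

By (8.1), $M(c_t)$ drops below $1$ in finite time, and $M(c_t)\le Ae^{-2\gamma t}$ for $t\ge1$. For $1\le t\le t'\le t+1$, (8.1) and the Cauchy–Schwarz inequality give
$$d_2(c_t,c_{t'})\le M(c_t)^{1/2}\le A^{1/2}e^{-\gamma t}.$$
Summing over unit intervals shows that $c_t$ converges in $\mathcal E^2$ to some $c_\infty$ at the stated rate.

By lower semicontinuity, $M(c_\infty)=0$. So $c_\infty$ minimizes $M$ on $\mathcal E^1$. When a cscK metric exists, every such minimizer is a smooth cscK potential [BDL2, Theorem 1.4]. ∎

## References

- [ABS] R. Andreasson, R. Berman, L. Svensson, *Gibbs polystability of Fano manifolds, stability thresholds and symmetry breaking*, arXiv:2511.16173.
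- [AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient flows in metric spaces and in the space of probability measures*, 2nd ed., Birkhäuser, 2008.
- [AJL] V. Apostolov, S. Jubert, A. Lahdili, *Weighted K-stability and coercivity with applications to extremal Kähler and Sasaki metrics*, Geom. Topol. 27 (2023).
- [BB] R. Berman, B. Berndtsson, *Convexity of the K-energy on the space of Kähler metrics and uniqueness of extremal metrics*, J. Amer. Math. Soc. 30 (2017).
- [BDL1] R. Berman, T. Darvas, C. H. Lu, *Convexity of the extended K-energy and the large time behavior of the weak Calabi flow*, Geom. Topol. 21 (2017).
- [BDL2] R. Berman, T. Darvas, C. H. Lu, *Regularity of weak minimizers of the K-energy and applications to properness and K-stability*, Ann. Sci. Éc. Norm. Supér. 53 (2020).
- [BE] G. Bianchi, H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991).
- [BJ] S. Boucksom, M. Jonsson, *On the Yau–Tian–Donaldson conjecture for weighted cscK metrics*, arXiv:2509.15016.
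- [Ca] E. Carlen, *Stability for the logarithmic Hardy–Littlewood–Sobolev inequality with application to the Keller–Segel equation*, arXiv preprint.
- [CC] X. X. Chen, J. Cheng, *On the constant scalar curvature Kähler metrics (I), (II)*, J. Amer. Math. Soc. 34 (2021).
- [CLT] L. Chen, G. Lu, H. Tang, *Sharp stability of log-Sobolev and Moser–Onofri inequalities on the sphere*, J. Funct. Anal. 285 (2023).
- [Da] T. Darvas, *The Mabuchi geometry of finite energy classes*, Adv. Math. 285 (2015).
- [DGL] E. Di Nezza, V. Guedj, C. H. Lu, *Finite entropy vs finite energy*, Comment. Math. Helv. 96 (2021); arXiv:2006.07061.
- [DJL] E. Di Nezza, S. Jubert, A. Lahdili, *Weighted cscK metrics (I): a priori estimates* and *(II): the continuity method*, arXiv preprints.
- [DR] T. Darvas, Y. Rubinstein, *Tian's properness conjectures and Finsler geometry of the space of Kähler metrics*, J. Amer. Math. Soc. 30 (2017).
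- [GZ] V. Guedj, A. Zeriahi, *Degenerate complex Monge–Ampère equations*, EMS, 2017.
- [HL] J. Han, Y. Liu, *On the existence of weighted-cscK metrics*, arXiv preprint.
- [JP] S. Jubert, C.-M. Pan, *Extremal Sasaki manifolds and weighted K-stability*, arXiv:2610.10216.
- [La1] A. Lahdili, *Kähler metrics with constant weighted scalar curvature and weighted K-stability*, Proc. Lond. Math. Soc. 119 (2019).
- [La2] A. Lahdili, *Convexity of the weighted Mabuchi functional and the uniqueness of weighted extremal metrics*, Math. Res. Lett. 30 (2023).
- [LW] H. Li, B. Wang, *Calabi-energy sublevels, K-stability and Calabi flow*, arXiv:2611.14189.
- [St] J. Streets, *Long time existence of minimizing movement solutions of Calabi flow*, Adv. Math. 259 (2014).
- [Tr] A. Trusiani, *A solution to the Yau–Tian–Donaldson conjecture through special Fujita approximations*, arXiv:2605.30063.
- [Ze] A. Zeriahi, *Volume and capacity of sublevel sets of a Lelong class of plurisubharmonic functions*, Indiana Univ. Math. J. 50 (2001).
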